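\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}

\title{On the complexity of colouring claw-free graphs with no butterfly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{butterfly} consists of two triangles that share a vertex.
Graphs with no induced claw and no induced butterfly form one of the four
classes, defined by two connected forbidden graphs on at most five
vertices, for which the complexity of colouring has remained open. We
colour them in polynomial time. We do the same when the butterfly is
replaced by two triangles joined by an edge, or by two triangles with no
edge between them.

As a consequence, we determine the complexity of colouring
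$\{\text{claw},H\}$-free graphs for every antiprismatic graph $H$. For any
other $H$, the class contains all antiprismatic graphs. Our algorithms
adapt an idea of Preissmann, Robin and Trotignon: hit the stable sets of
size three with a bounded set, guess the colour classes that meet this
set, and finish with a maximum matching.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{$k$-colouring} of a graph is a
partition of its vertices into at most $k$ stable sets, called
\emph{colour classes}. The \emph{colouring problem} asks for a
$k$-colouring with $k$ as small as possible. We say that $G$
\emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$,
and that $G$ is \emph{$\cal H$-free} if it contains no member of the set
$\cal H$. We write $P_n$, $C_n$ and $K_n$ for the path, the cycle and the
complete graph on $n$ vertices. The \emph{claw} is $K_{1,3}$, and the
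\emph{diamond} is $K_4$ minus an edge. The \emph{bull} is a triangle with
pendant edges at two of its vertices. The \emph{butterfly}, the
\emph{dumbbell} and $2K_3$ are drawn in Figure~\ref{f:three}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(0,1.2)--(2,0)--(2,1.2)--cycle;
\foreach \x/\y in {0/0,0/1.2,1/0.6,2/0,2/1.2} \fill (\x,\y) circle (2.5pt);
\node at (1,-0.6) {butterfly};
\draw (4,0)--(4,1.2)--(5,0.6)--cycle;
\draw (7,0)--(7,1.2)--(6,0.6)--cycle;
\draw (5,0.6)--(6,0.6);
\foreach \x/\y in {4/0,4/1.2,5/0.6,6/0.6,7/0,7/1.2} \fill (\x,\y) circle (2.5pt);
\node at (5.5,-0.6) {dumbbell};
\draw (9,0)--(9,1.2)--(10,0.6)--cycle;
\draw (12,0)--(12,1.2)--(11,0.6)--cycle;
\foreach \x/\y in {9/0,9/1.2,10/0.6,11/0.6,12/0,12/1.2} \fill (\x,\y) circle (2.5pt);
\node at (10.5,-0.6) {$2K_3$};
\end{tikzpicture}
\caption{The three forbidden graphs\label{f:three}}
\end{figure}

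Král', Kratochvíl, Tuza and Woeginger~\cite{KKTW} classified the
complexity of colouring when one induced subgraph is forbidden, and began
the classification for two; see the survey~\cite{GJPS}. For two connected
graphs on at most five vertices, Malyshev~\cite{M14} left thirteen cases
open. Further work, including~\cite{KMP,M16,ML}, reduced them to the
following four, listed by Dabrowski and Paulusma~\cite{DP}. Here $W_4$ is
$C_4$ with an additional vertex adjacent to all the others.

\begin{itemize}
\item $\{\text{claw},\text{butterfly}\}$
\item $\{P_5,K_{2,3}\}$
\item $\{P_5,K_{1,1,3}\}$
\item $\{P_5,W_4\}$
\end{itemize}

The pairwise intersections of these classes are now known to be tractable
(see~\cite{GMM,RM}). We settle the first case, together with two related
ones.

\begin{theorem}\label{t:main}
If $H$ is the butterfly, the dumbbell or $2K_3$, then the colouring problem
is solvable in polynomial time for $\{\text{claw},H\}$-free graphs.
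\end{theorem}

The closest earlier results are Malyshev's algorithms for claw-free graphs
that exclude $P_5$~\cite{M14}, the bull~\cite{M16}, or the
hammer~\cite{M14}. The hammer is the dumbbell minus a vertex of degree two,
so Theorem~\ref{t:main} extends the last of these. For three colours,
claw-free graphs with forbidden pairs of triangles were studied by
Kamiński and Lozin~\cite{KL} and by Lozin and Purcell~\cite{LP}. We include
the case of three colours for completeness and do not claim it as new.

A \emph{triad} is a stable set of size three. A graph is
\emph{antiprismatic} if, for each triad, every other vertex has exactly two
neighbours in it. In particular, graphs with no triad are antiprismatic.
Antiprismatic graphs are claw-free and form a hereditary class. So if $H$
is not antiprismatic, then colouring $\{\text{claw},H\}$-free graphs
includes colouring all antiprismatic graphs, which is the problem studied
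by Preissmann, Robin and Trotignon~\cite{PRT}. We classify all the other
graphs~$H$.

\begin{theorem}\label{t:dicho}
Let $H$ be an antiprismatic graph. The colouring problem for
$\{\text{claw},H\}$-free graphs is solvable in polynomial time if $H$ is an
induced subgraph of $P_5$, the bull, the butterfly, the dumbbell or $2K_3$.
Otherwise it is NP-hard.
\end{theorem}

Our method comes from~\cite{PRT}. There it is shown that in certain
antiprismatic graphs a bounded set of vertices meets all triads. One can
then guess the colour classes that meet this set, and colour the rest with
a maximum matching of the complement. Our graphs can have arbitrarily many
disjoint triads, so we first decompose them. We also ask less of the
hitting set: its removal need only leave \emph{components} with no triad.
In~\cite{PRT} the hitting set is obtained from the structural description
of Chudnovsky and Seymour. We obtain ours from Ramsey's theorem.

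\subsection*{Outline}

Section~\ref{s:def} gives the definitions and some standard reductions.

Section~\ref{s:hit} constructs the hitting set for graphs of bounded
diameter. This is enough for $2K_3$.

Sections~\ref{s:dumb} and~\ref{s:butt} reduce the cases of the dumbbell and
of the butterfly to graphs of bounded diameter.

Section~\ref{s:dicho} proves Theorem~\ref{t:dicho}, and
Section~\ref{s:concl} contains some final remarks.

\section{Definitions, notation and reductions}\label{s:def}

We write $N(v)$ for the set of neighbours of $v$, and
$N[v]=N(v)\cup\{v\}$. The largest sizes of a stable set and of a clique of
$G$ are $\alpha(G)$ and $\omega(G)$. A vertex or a set is \emph{complete}
to a set disjoint from it if all edges between them are present, and
\emph{anticomplete} if none is. We describe a claw by its centre and its
three leaves, a butterfly by its centre and the two edges that avoid it,
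and a dumbbell by its two triangles. We constantly use that, in a claw-free
graph, no vertex has three neighbours in a stable set.

In a graph with no triad, an optimal colouring is given by a maximum
matching of the complement, so it can be found in polynomial
time~\cite{Ed}. We also use the following classical results.

\begin{itemize}
\item Brooks' theorem: for $k\geq 3$, a graph with maximum degree at most
$k$ and no $K_{k+1}$ has a $k$-colouring, which can be found in polynomial
time~\cite{Br,Lo}.
\item If each vertex of $C_4$ or of the diamond has a list of at least as
many colours as its degree, then the graph can be coloured from these
lists~\cite{ERT}.
\item A connected $P_4$-free graph with at least two vertices has a
disconnected complement~\cite{Se}.
\end{itemize}

\subsection*{Normal graphs}

It is enough to decide, given $G$ and $k$, whether $G$ has a $k$-colouring,
and to find one if so. This is easy for $k\leq 2$, so \emph{we assume
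$k\geq 3$ throughout}. All our reductions are constructive, and we describe
only the decision version.

A claw-free graph $G$ is \emph{$k$-normal} if:
\begin{itemize}
\item $G$ is connected and $\omega(G)\leq k$;
\item every vertex has degree at least $k$ and at most $2k-2$;
\item $G$ has no induced $C_4$ or diamond whose four vertices all have
degree $k$ in $G$.
\end{itemize}

\begin{lemma}\label{l:normal}
Given a claw-free graph $G$ and $k$, in polynomial time we can either
conclude that $G$ is not $k$-colourable, or find vertex-disjoint $k$-normal
induced subgraphs such that $G$ is $k$-colourable if and only if all of
them are.
\end{lemma}

\begin{proof}
For each vertex $v$, the graph $G[N(v)]$ has no triad, so we can test
whether it is $(k-1)$-colourable. If some test fails, then $G$ is not
$k$-colourable. Otherwise $\omega(G)\leq k$ and all degrees are at most
$2k-2$.

As long as possible, delete a vertex of degree less than $k$, or an induced
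$C_4$ or diamond whose vertices all have degree $k$ in the current graph.
In both cases, any $k$-colouring of what remains extends to the deleted
vertices. Output the components of the final graph.
\end{proof}

\subsection*{Shortest paths}

Let $P=p_0p_1\dots p_{100}$ be a shortest path between its ends in a
claw-free graph. Let $E_i$ be the set of vertices outside $P$ whose
neighbours in $P$ are exactly $p_i,p_{i+1}$. Let $F_i$ be the set of those
whose neighbours in $P$ are exactly $p_{i-1},p_i,p_{i+1}$.

The neighbours in $P$ of a vertex outside $P$ lie among three consecutive
vertices. Moreover, if it is adjacent to an inner vertex $p_i$, then it is
adjacent to $p_{i-1}$ or $p_{i+1}$, as there is no claw. So for
$2\leq i\leq 98$,
\[
N(p_i)\sm V(P)=F_{i-1}\cup E_{i-1}\cup F_i\cup E_i\cup F_{i+1}.
\]
Replacing $p_i$ by a vertex of $F_i$ gives another shortest path. We say
that an edge would give a \emph{shortcut} if its presence would contradict
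the minimality of $P$. For instance, an edge from $F_{i-1}$ to $F_{i+1}$,
or from $E_i$ to $E_j$ with $j\geq i+3$, would give a shortcut.

\section{Hitting sets in graphs of small diameter}\label{s:hit}

In this section $H$ is the butterfly, the dumbbell or $2K_3$. A graph $G$
is \emph{$(H,k)$-good} if:
\begin{itemize}
\item $G$ is connected and $\{\text{claw},H\}$-free, and its diameter is
less than $100$;
\item $\omega(G)\leq k$, and every vertex has degree at least $k-1$ and at
most $2k-2$;
\item when $H$ is the butterfly, every edge of $G$ lies in a triangle.
\end{itemize}
Our aim is the following.

\begin{theorem}\label{t:hit}
There are absolute constants $a$ and $c$ with the following property. Every
$(H,k)$-good graph $G$ satisfies $\alpha(G)\leq a$, and has a set $Z$ of at
most $c$ vertices such that no component of $G\sm Z$ contains a triad.
\end{theorem}

\subsection{The stability number}

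A \emph{spider} with $m$ legs consists of a clique $\{c_1,\dots,c_m\}$, its
\emph{body}, and a stable set $\{s_1,\dots,s_m\}$, where $c_i$ is adjacent
to $s_j$ if and only if $i=j$. The pair $\{c_i,s_i\}$ is the $i$-th
\emph{leg}.

\begin{lemma}\label{l:spider}
An $(H,k)$-good graph contains no spider with $24$ legs.
\end{lemma}

\begin{proof}
Suppose that it contains one. Then $k\geq 24$. Call a vertex outside the
spider \emph{central} if it is complete to the body, and \emph{peripheral}
otherwise. A peripheral vertex $y$ has a non-neighbour $c_l$. So if $y$ is
adjacent to $c_j$, then it is adjacent to $s_j$, since otherwise $c_j$ is
the centre of a claw with leaves $y,s_j,c_l$. Hence a peripheral vertex has
neighbours in at most two legs.

There are fewer than $2k$ central vertices, and each is adjacent to at most
two of the $s_i$. So for at least $16$ indices $i$, which we call
\emph{useful}, $s_i$ has fewer than $k/2$ central neighbours. For useful
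$i$, the set $Y_i$ of peripheral neighbours of $s_i$ has at least
$k-2-k/2\geq 3$ vertices. The vertices of $Y_i$ that are not adjacent to
$c_i$ form a clique, as $s_i$ is not the centre of a claw. Fix a
useful~$i$.

\medskip
\noindent\textbf{Case I: $H=2K_3$.}

Two vertices of $Y_i$ are adjacent. With $s_i$ they form a triangle that
has neighbours in at most three legs. It is anticomplete to a triangle of
the body, a contradiction.

\medskip
\noindent\textbf{Case II: $H$ is the dumbbell.}

If two vertices $y,y'\in Y_i$ are not adjacent to $c_i$, choose $c_j,c_l$
in other legs and anticomplete to $\{y,y'\}$. Then $\{s_i,y,y'\}$ and
$\{c_i,c_j,c_l\}$ form a dumbbell. So for each useful $i$, some
$y_i\in Y_i$ is adjacent to $c_i$.

Each $y_i$ has neighbours in at most one other leg, and a digraph with all
outdegrees at most one is $3$-colourable. So there are five useful indices,
say $1,\dots,5$, such that $y_i$ is anticomplete to the $j$-th leg for all
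distinct $i,j\leq 5$. If two of these $y_i,y_j$ are non-adjacent, then
$\{c_i,s_i,y_i\}$ and $\{c_j,s_j,y_j\}$ form a dumbbell. Otherwise
$\{c_1,c_2,c_3\}$ and $\{y_1,y_4,y_5\}$ form one.

\medskip
\noindent\textbf{Case III: $H$ is the butterfly.}

For $y\in Y_i$, the edge $s_iy$ is anticomplete to some edge of the body.
Hence no vertex complete to $\{s_i,y\}$ is complete to that edge. It
follows that $y$ is not adjacent to $c_i$, and not adjacent to any central
neighbour of $s_i$.

The edge $c_is_i$ lies in a triangle $\{c_i,s_i,w\}$. Since $w\notin Y_i$,
the vertex $w$ is central. Any two vertices $y,y'\in Y_i$ are adjacent, so
$s_i$ is the centre of a butterfly with edges $yy'$ and $c_iw$, a
contradiction.
\end{proof}

The next argument is standard.

\begin{lemma}\label{l:alpha}
There is a constant $a$ such that $\alpha(G)\leq a$ for every $(H,k)$-good
graph $G$.
\end{lemma}

\begin{proof}
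Fix a vertex, and let $L_j$ be the set of vertices at distance $j$ from it.
As the diameter is less than $100$, it is enough to bound $\alpha(G[L_j])$
by induction on $j$. Let $j\geq 1$ and let $S\subseteq L_j$ be stable.
Choose a minimal set $D\subseteq L_{j-1}$ in which every vertex of $S$ has
a neighbour. Then $|S|\leq 2|D|$. Each vertex of $D$ has a neighbour in $S$
that has no other neighbour in $D$. So by Lemma~\ref{l:spider}, $D$
contains no clique of size $24$. The stable sets of $D$ have bounded size
by induction, so Ramsey's theorem bounds $|D|$.
\end{proof}

\subsection{The hitting set}

A \emph{core} is a set of at most $4a$ vertices that contains a triad and
induces a connected graph.

\begin{lemma}\label{l:cores}
The number of pairwise disjoint cores in an $(H,k)$-good graph is bounded
by a constant.
\end{lemma}

\begin{proof}
Suppose that there are sufficiently many. Put $m=\max(a+1,7)$. By the
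pigeonhole principle and Ramsey's theorem, we find a connected graph $X$
with a triad $\{p,q,r\}$, and $m$ disjoint induced copies of $X$, with the
following property. Write $u_i$ for the $i$-th copy of $u\in V(X)$. Then
for all $u,v\in V(X)$, possibly equal, whether $u_i$ is adjacent to $v_j$
is the same for all $i<j$. Since $m>a$, the set $\{u_1,\dots,u_m\}$ is a
clique for each $u$.

\medskip
\noindent(1) \emph{For distinct $u,v\in V(X)$, whether $u_i$ is adjacent to
$v_j$ is the same for all $i\neq j$.}

Otherwise, up to exchanging $u$ and $v$, they are adjacent when $i<j$ and
non-adjacent when $i>j$. Then all three graphs occur:
\begin{itemize}
\item $u_1$ is the centre of a butterfly with edges $v_2v_3$ and $u_4u_5$;
\item $\{u_3,u_5,u_6\}$ and $\{v_1,v_2,v_4\}$ form a dumbbell;
\item $\{u_4,u_5,u_6\}$ and $\{v_1,v_2,v_3\}$ form $2K_3$.
\end{itemize}
This proves (1).

\medskip
Let $J$ be the graph on $V(X)$ in which distinct $u,v$ are adjacent when
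$u_i$ is adjacent to $v_j$ for $i\neq j$.

\medskip
\noindent(2) \emph{Every edge of $X$ is an edge of $J$, so $J$ is
connected.}

Otherwise there are $u,v$ such that $u_i$ is adjacent to $v_j$ exactly when
$i=j$. The triangle $\{u_1,u_2,u_3\}$ forms a dumbbell with
$\{v_1,v_4,v_5\}$, and forms $2K_3$ with $\{v_4,v_5,v_6\}$. So $H$ is the
butterfly, and $u_1,v_1$ have a common neighbour $w$. If $w$ had two
non-neighbours $u_i,u_j$, then $u_1$ would be the centre of a butterfly
with edges $v_1w$ and $u_iu_j$. So $w$ has at most one non-neighbour among
$u_2,\dots,u_7$, and likewise among $v_2,\dots,v_7$. Hence there are four
distinct indices $i,j,i',j'$ such that $w$ is complete to
$\{u_i,u_j,v_{i'},v_{j'}\}$. This is a butterfly, which proves (2).

\medskip
\noindent(3) \emph{$J$ is $P_4$-free.}

Let $uvxy$ be an induced path of $J$. Then $v_3$ is the centre of a
butterfly with edges $u_1u_2$ and $x_4x_5$. The triangles $\{u_1,u_2,v_3\}$
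and $\{x_4,y_5,y_6\}$ form a dumbbell, and $\{u_1,u_2,u_3\}$ and
$\{y_4,y_5,y_6\}$ form $2K_3$. This proves (3).

\medskip
By (2) and (3), the complement of $J$ is disconnected. The vertex $p_2$ is
adjacent to $p_1$ and is not complete to the triad $\{p_1,q_1,r_1\}$. So in
$J$, the vertex $p$ is non-adjacent to $q$ or to $r$. The same holds
symmetrically for $q$ and $r$. Hence $p,q,r$ lie in one component of the
complement of $J$. For $s$ in another component, $s_2$ is complete to
$\{p_1,q_1,r_1\}$. This is a claw, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hit}]
Lemma~\ref{l:alpha} provides $a$. Let $Z$ be the union of a maximal family
of disjoint cores. Its size is bounded by Lemma~\ref{l:cores}. Suppose that
a component of $G\sm Z$ contains a triad. In this component, join one
vertex of the triad to the other two by induced paths. An induced path has
at most $2a$ vertices, so we obtain a core disjoint from $Z$, a
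contradiction.
\end{proof}

\subsection{Guessing and matching}

The following is the algorithm of~\cite{PRT}, with the matching step
applied to each component separately.

\begin{lemma}\label{l:guess}
Fix constants $a$ and $c$. Consider the graphs $G$ with $\alpha(G)\leq a$
that have a set $Z$ of at most $c$ vertices such that no component of
$G\sm Z$ contains a triad. The colouring problem for these graphs is
solvable in polynomial time.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. Find $Z$ by trying all sets of at most $c$ vertices.
Enumerate the $O(n^{ac})$ families of at most $c$ disjoint stable sets
whose union includes $Z$. For each family, delete its union from $G$. No
component of the remaining graph contains a triad, so we can colour each of
them optimally by a matching, using the same colours in different
components. Together with the family, this is a colouring of $G$. Return
the best colouring found. It is optimal, because the classes of an optimal
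colouring that meet $Z$ form one of the enumerated families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $2K_3$]
By Lemma~\ref{l:normal}, we may assume that $G$ is $k$-normal. Each vertex
has at least three neighbours, so it lies in a triangle. Triangles through
two vertices at distance at least four would form $2K_3$. So $G$ has
diameter at most three and is $(2K_3,k)$-good. Apply Theorem~\ref{t:hit}
and Lemma~\ref{l:guess}.
\end{proof}

\section{Graphs with no dumbbell}\label{s:dumb}

Normal graphs with no dumbbell can have large diameter. We show that this
happens only because of long chains of cliques, which can be shortened.

\begin{lemma}\label{l:chain}
Let $G$ be a $k$-normal graph with no dumbbell and diameter at least $100$.
In polynomial time we can construct a $\{\text{claw},\text{dumbbell}\}$-free
graph with fewer vertices that is $k$-colourable if and only if $G$ is.
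\end{lemma}

\begin{proof}
Take a shortest path $P=p_0\dots p_{100}$, with the notation of
Section~\ref{s:def}. Put
\[
L_i=F_{i-1}\cup E_{i-1},\qquad M_i=F_i\cup E_i\cup F_{i+1},\qquad
R_i=E_{i+1}\cup F_{i+2}.
\]
The sets of neighbours of $p_i$ and of $p_{i+1}$ outside $P$ are
$L_i\cup M_i$ and $M_i\cup R_i$. Both are non-empty, as all degrees are at
least three.

\medskip
\noindent(1) \emph{Let $3\leq i\leq 96$, $u\in L_i$ and $v\in R_i$. Then $u$
is adjacent to $v$, $u\in E_{i-1}$ and $v\in E_{i+1}$.}

If $u,v$ are non-adjacent, then $\{p_{i-1},p_i,u\}$ and
$\{p_{i+1},p_{i+2},v\}$ form a dumbbell. If $u\in F_{i-1}$ or
$v\in F_{i+2}$, then the edge $uv$ gives a shortcut. This proves (1).

\medskip
\noindent(2) \emph{For $10\leq i\leq 90$, one of $L_i$, $R_i$ is empty.
Consequently $M_i\neq\emptyset$.}

Suppose that $u\in L_i$ and $v\in R_i$. By (1), $\{p_i,p_{i+1},v,u\}$
induces a $C_4$, and $F_{i-1}=F_{i+2}=\emptyset$. We show that the four
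vertices of this $C_4$ have degree three. Then $k=3$, and this contradicts
normality. Replacing $p_i,p_{i+1}$ by $u,v$ gives a shortest path on which
the two pairs exchange roles, and we may also reverse $P$. So it is enough
to show that $p_i$ has degree three.

Let $w$ be a neighbour of $p_{i-2}$ outside $P$. If $w\in L_{i-2}$, then
$w$ is adjacent to $u$ by (1), and the edge $wv$ would give a shortcut. So
$u$ would be the centre of a claw with leaves $w,v,p_i$. Hence
$w\in F_{i-2}\cup E_{i-2}$, and $T=\{p_{i-2},p_{i-1},w\}$ is a triangle.
Symmetrically, there is a triangle $T'=\{p_{i+2},p_{i+3},w'\}$ with
$w'\in E_{i+2}\cup F_{i+3}$. An edge from $w'$ to $E_{i-1}$ would give a
shortcut. So $w'$ is not adjacent to $v$, since otherwise
$\{p_{i-1},p_i,u\}$ and $\{v,p_{i+2},w'\}$ form a dumbbell.

Suppose that $p_i$ has a neighbour $y\notin\{p_{i-1},p_{i+1},u\}$. Then
$y\in E_{i-1}\cup M_i$. If $y\in E_{i-1}$, then $y$ is adjacent to $v$
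by (1), and to $u$ because $p_i$ is not the centre of a claw. Then
$\{y,u,v\}$ and $T'$ form a dumbbell. So $y\in M_i$. The triangle
$\{p_i,p_{i+1},y\}$ forms a dumbbell with neither $T$ nor $T'$, so $y$ has
a neighbour in each of them. But then $p_{i-2}$ and $p_{i+3}$ are at
distance at most four, a contradiction. This proves (2).

\medskip
\noindent(3) \emph{For $15\leq j\leq 85$, we have $E_j=\emptyset$.}

Suppose that $E_j\neq\emptyset$. Since $E_j\subseteq L_{j+1}\cap R_{j-1}$,
(2) gives $R_{j+1}=L_{j-1}=\emptyset$. As $M_{j+2}$ and $M_{j-2}$ are
non-empty, $F_{j+2}$ and $F_{j-1}$ are non-empty. They are subsets of $R_j$
and $L_j$ respectively, contrary to (2). This proves (3).

\medskip
For $20\leq j\leq 80$, (2) and (3) show that $F_j\cup F_{j+1}$ is
non-empty. They also show that $F_j\neq\emptyset$ implies
$F_{j+3}=\emptyset$, and hence $F_{j+2}\neq\emptyset$. Start from
$j\in\{40,41\}$ with $F_j\neq\emptyset$, and put $r=j+8$. Then
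$F_{r\pm1}$, $F_{r\pm3}$ and $F_{r\pm5}$ are all empty. Writing
$Y_i=F_i\cup\{p_i\}$, we obtain
\[
N(p_i)=Y_{i-1}\cup Y_{i+1}\qquad\text{for } i\in\{r-3,r-1,r+1,r+3\}.
\]

Let $i\in\{r-2,r,r+2\}$. The set $Y_i$ is a clique, as $p_{i+1}$ is not the
centre of a claw. An edge from $Y_i$ to $Y_{i\pm2}$ would give a shortcut.
Each neighbour of $y\in Y_i$ other than $p_{i\pm1}$ is adjacent to
$p_{i-1}$ or $p_{i+1}$, as $y$ is not the centre of a claw. It follows that
\[
N[y]=Y_i\cup\{p_{i-1},p_{i+1}\}\qquad\text{for all }y\in Y_i.
\]
Since $y$ has degree at least $k$ and $\omega(G)\leq k$, we have
$|Y_i|=k-1$.

Form $G'$ by deleting $Y_r$ and identifying $p_{r-1}$ and $p_{r+1}$ into a
vertex $x$. These two vertices have the same colour in every $k$-colouring
of $G$. Conversely, every $k$-colouring of $G'$ extends to $Y_r$. So $G'$
is $k$-colourable if and only if $G$ is.

The neighbourhood of $x$ is the union of the two anticomplete cliques
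$Y_{r-2}$ and $Y_{r+2}$. Every other neighbourhood is unchanged up to
isomorphism, so $G'$ is claw-free. A dumbbell of $G'$ must contain $x$ and
meet both cliques, since otherwise $G$ contains it too. Then $x$ is an end
of the edge that joins its two triangles. The other end has two neighbours
outside $N[x]$. But every vertex of $Y_{r-2}\cup Y_{r+2}$ has only one such
neighbour. So $G'$ has no dumbbell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for the dumbbell]
Apply Lemma~\ref{l:normal} and treat each resulting $k$-normal graph
separately. If its diameter is at least $100$, apply Lemma~\ref{l:chain}
and start again. Otherwise it is good, and we apply Theorem~\ref{t:hit} and
Lemma~\ref{l:guess}. Each use of Lemma~\ref{l:chain} decreases the total
number of vertices, so the running time is polynomial.
\end{proof}

\section{Graphs with no butterfly}\label{s:butt}

Throughout this section, $G$ is a $k$-normal graph with no butterfly.

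An edge of $G$ is \emph{thin} if it lies in no triangle, and the ends of
thin edges are \emph{terminals}. If $tu$ is thin, then $N(t)\sm\{u\}$ is
anticomplete to $u$, so it is a clique. By normality, $N[t]\sm\{u\}$ is a
clique of size exactly $k$. In particular, the thin edges form a matching.

Delete all thin edges. The components of the resulting graph are the
\emph{blobs} of $G$. The ends of a thin edge have no common neighbour, so
this deletion creates no claw and no butterfly. Thus every blob $B$ has the
following properties:
\begin{itemize}
\item $B$ is $\{\text{claw},\text{butterfly}\}$-free, and every edge of $B$
lies in a triangle of $B$;
\item for each terminal $t$ of $B$, the set $N_B[t]$ is a clique of size
$k$;
\item every other vertex has the same neighbours in $B$ as in $G$.
\end{itemize}

We show that blobs can be coloured in polynomial time, and that those which
are not complete graphs have few terminals.

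\subsection{The diameter of a blob}

\begin{lemma}\label{l:diam}
If $k\geq 4$, then every blob has diameter less than $100$.
\end{lemma}

\begin{proof}
Suppose that a blob $B$ has a shortest path $P=p_0\dots p_{100}$. We work
in $B$, with the notation of Section~\ref{s:def}.

\medskip
\noindent(1) \emph{For $3\leq i\leq 97$, the set $F_{i-1}\cup E_{i-1}$ is
complete to $E_i\cup F_{i+1}$. In particular, one of $F_{i-1}$, $F_{i+1}$
is empty.}

If $u$ in the first set is not adjacent to $v$ in the second, then $p_i$ is
the centre of a butterfly with edges $p_{i-1}u$ and $p_{i+1}v$. An edge
from $F_{i-1}$ to $F_{i+1}$ would give a shortcut. This proves (1).

\medskip
\noindent(2) \emph{If $5\leq i$ and $i+2\leq j\leq 95$, then one of $F_i$,
$F_j$ is empty.}

Among all choices of $P$, $i$ and $j$, take a counterexample with $j-i$
minimum. By (1), $j\geq i+3$. Let $u\in F_i$, and let $v$ be a common
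neighbour of $p_{i+1}$ and $p_{i+2}$. By minimality, $v\notin F_{i+1}$. So
by (1), $v$ is adjacent to $u$ and $v\in E_{i+1}$. Replace $p_i$ by $u$.
For the new path, $v\in F_{i+1}$ and $F_j$ is unchanged. This contradicts
minimality and proves (2).

\medskip
By (2), after possibly reversing $P$, we have $F_i=\emptyset$ for
$10\leq i\leq 45$. Every edge of $P$ lies in a triangle, so
$E_i\neq\emptyset$ for $10\leq i\leq 44$. By (1), consecutive sets $E_i$
are complete to each other.

Let $12\leq i\leq 42$. We claim that $E_i$ is anticomplete to $E_{i+2}$.
Suppose that $u\in E_i$ is adjacent to $v\in E_{i+2}$, and take
$w\in E_{i-1}$. The edge $wv$ would give a shortcut, so $u$ is the centre
of a claw with leaves $w,v,p_{i+1}$. This proves the claim.

Let $15\leq i\leq 40$. We claim that $|E_i|=1$. Two vertices $v,v'\in E_i$
would be adjacent, as $p_i$ is not the centre of a claw. For
$u\in E_{i-1}$ and $w\in E_{i-2}$, the vertex $u$ would then be the centre
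of a butterfly with edges $vv'$ and $wp_{i-1}$. So we may write
$E_i=\{e_i\}$.

Now let $25\leq i\leq 26$. The vertex $p_i$ has degree four. Suppose that
$e_i$ has a neighbour $y\notin\{p_i,p_{i+1},e_{i-1},e_{i+1}\}$. If $y$ had
a neighbour in $P$, then $y$ would be some $e_j$ with $2\leq|i-j|\leq 4$.
This is excluded by the first claim or gives a shortcut. So $y$ is
anticomplete to $P$. Since $y,p_i,e_{i+1}$ are not the leaves of a claw
with centre $e_i$, the vertex $y$ is adjacent to $e_{i+1}$. Repeating this,
$y$ is adjacent to $e_{i+2}$, $e_{i+3}$ and $e_{i+4}$. Then $y$ is complete
to the triad $\{e_i,e_{i+2},e_{i+4}\}$, a contradiction. So $e_i$ has
degree four.

Thus $\{p_{25},e_{25},p_{26},e_{26}\}$ induces a diamond whose vertices
have degree four in $B$. Their neighbourhoods are not cliques, so they are
not terminals, and they have degree four in $G$. Hence $k=4$, and this
contradicts normality.
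\end{proof}

\subsection{The terminals of a blob}

\begin{lemma}\label{l:term}
If $k\geq 4$, then every blob that is not a complete graph has at most
three terminals.
\end{lemma}

\begin{proof}
We work in such a blob $B$. Let $t$ be a terminal, $K=N[t]$ and
$K'=K\sm\{t\}$. So $|K'|=k-1\geq 3$.

\medskip
\noindent(1) \emph{No two terminals are adjacent in $B$.}

By symmetry, suppose that $t'\in K'$ is a terminal. Then $t$ and $t'$ have
no neighbour outside $K$. So each $v\in K$ has at most one neighbour
outside $K$, since two would give a claw or a butterfly with centre $v$.

Since $B$ is not complete, some $v\in K$ has a neighbour $w\notin K$. The
edge $vw$ lies in a triangle, whose third vertex $v'$ must be in $K$. The
neighbours of $w$ outside $K$ are anticomplete to $\{v,v'\}$, and $w$ has
at most $k-2$ neighbours in $K$. So $w$ has a neighbour outside $K$, and
$N(w)$ is not a clique. Hence $w$ is not a terminal, and it has at least
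two neighbours outside $K$. They give a claw or a butterfly with
centre~$w$. This proves (1).

\medskip
Let $O$ be the set of vertices outside $K$ with a neighbour in $K'$, and
let $D=V(B)\sm(K\cup O)$. For $w\in O$, put $S(w)=N(w)\cap K'$.

\medskip
\noindent(2) \emph{If distinct $w,w'\in O$ have a common neighbour
$v\in K'$, then they are adjacent and $S(w)\cup S(w')=K'$.}

If they are not adjacent, then $v$ is the centre of a claw with leaves
$t,w,w'$. If some $v'\in K'$ is adjacent to neither, then $v$ is the centre
of a butterfly with edges $ww'$ and $tv'$. This proves (2).

\medskip
\noindent(3) \emph{If $w\in O$ and $S(w)=\{v\}$, then $w$ has a neighbour
$w'\in O$ that is complete to $K'$.}

Take the third vertex of a triangle containing $vw$, and apply (2).

\medskip
\noindent(4) \emph{Every $w\in O$ has at most one neighbour in $D$.}

Suppose that $y,y'\in D$ are neighbours of $w$. They are adjacent, as $w$
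is not the centre of a claw. If $|S(w)|\geq 2$, then $w$ is the centre of a
butterfly. So $S(w)=\{v\}$; take $w'$ as in (3). The edges $vw'$ and $yy'$
do not form a butterfly with $w$, so we may assume that $w'$ is adjacent to
$y$. Then $w'$ is the centre of a butterfly whose edges are $wy$ and an
edge of $K'\sm\{v\}$. This proves (4).

\medskip
\noindent(5) \emph{$D$ is stable.}

Otherwise, as $B$ is connected, there is an edge $fg$ in $D$ such that $f$
has a neighbour $w\in O$. Take triangles $\{f,w,w'\}$ and $\{f,g,g'\}$.
By (4), $w'\in O$ and $g'\in D$, and $\{w,w'\}$ is anticomplete to
$\{g,g'\}$. This is a butterfly, which proves (5).

\medskip
\noindent(6) \emph{$O$ contains at most one terminal.}

Let $s\in O$ be a terminal. Every neighbour $w$ of $s$ outside $K$ is
complete to $S(s)$, because $N(s)$ is a clique. So $w$ is complete to $K'$
by (2). Two such neighbours would form a clique of size $k+1$ with $K'$.
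Hence $|S(s)|\geq k-2$. As $2(k-2)>k-1$, two terminals in $O$ would have a
common neighbour in $K'$. They would be adjacent by (2), contrary to (1).
This proves (6).

\medskip
\noindent(7) \emph{$D$ contains at most one terminal.}

Suppose that $f,f'\in D$ are terminals. By (4) and (5), $N(f)$ and $N(f')$
are disjoint cliques of size $k-1$ in $O$.

Suppose first that $|S(w)|=1$ for some $w\in O$. By (3), some $w'\in O$ is
complete to $K'$, and by (2) it is complete to $O\sm\{w'\}$. Its degree is
at least $(k-1)+(2k-3)>2k-2$, a contradiction.

So $|S(w)|\geq 2$ for all $w\in O$. Let $w,w'\in N(f)$ be distinct. The
edge $fw'$ and an edge of $S(w)$ do not form a butterfly with $w$, so $w'$
has a neighbour in $S(w)$. By (2), $S(w)\cup S(w')=K'$. Hence each
$v\in K'$ has at least $k-2$ neighbours in $N(f)$, and likewise in $N(f')$.
By (2), these neighbours form with $v$ a clique of size at least
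$2k-3>k$. This proves (7).

\medskip
The lemma follows from (1), (6) and (7).
\end{proof}

\subsection{Three colours}

A \emph{sun} consists of a triangle $\{a,b,c\}$ and a triad $\{a',b',c'\}$
of \emph{tips}, where the neighbourhoods of $a'$, $b'$, $c'$ are
$\{b,c\}$, $\{a,c\}$, $\{a,b\}$ respectively. The use of connected
neighbourhoods in the next proof follows~\cite{KL}.

\begin{lemma}\label{l:three}
Let $k=3$ and let $B$ be a blob that is not a complete graph. We can decide
in polynomial time whether $G[V(B)]$ is $3$-colourable. Moreover, $B$ has
at most two terminals or is a sun.
\end{lemma}

\begin{proof}
We work in $B$. Each neighbourhood has at most four vertices, and has no
triangle, no triad and no isolated vertex. It is not two disjoint edges, so
it is connected. Each edge lies in at most two triangles, as there is no
$K_4$ and no claw.

Let $B^*$ be the graph whose vertices are the triangles of $B$, two being
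adjacent when they share an edge. Then $B^*$ is connected and has at least
two vertices. So the colours of one triangle determine at most one
$3$-colouring of $B$. We compute it and check it in $G[V(B)]$.

Terminals have degree two in $B$. Suppose first that $B^*$ has maximum
degree at most two. A vertex of degree two in $B$ lies in a triangle of
degree one in $B^*$. There are at most two such triangles, and each
contains at most one vertex of degree two. So there are at most two
terminals.

Otherwise some triangle $\{a,b,c\}$ shares its edges with triangles
$\{a',b,c\}$, $\{a,b',c\}$ and $\{a,b,c'\}$. These six vertices are
distinct, and $a,b,c$ have no further neighbours. If $B$ has no other
vertex, then it is a sun or has at most two vertices of degree two.

If $B$ has another vertex, we may assume that $a'$ has a neighbour outside
the six. As $N(a')$ is connected, some such neighbour $x$ is adjacent to a
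neighbour of $a'$ among the six, say $b'$. Now $a,b,c,a',b'$ all have four
neighbours among these seven vertices. Since $N(x)$ and $N(c')$ are
connected, $x$ and $c'$ have no further neighbours. So they are the only
vertices of degree two in $B$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{t:main} for the butterfly]
We decide $k$-colourability as follows.

\begin{enumerate}
\item Apply Lemma~\ref{l:normal}, and treat each resulting $k$-normal graph
$G$ separately. Compute its blobs.
\item\label{st:blob} If some blob $B$ is not a complete graph and has at
most $k-1$ terminals, decide whether $G[V(B)]$ is $k$-colourable. If it is
not, answer no. If it is, continue from Step~1 with $G\sm V(B)$.
\item\label{st:brooks} If there is no such blob, declare $G$ to be
$k$-colourable.
\end{enumerate}

\noindent{\bf Correctness:}

In Step~\ref{st:blob}, at most $k-1$ edges join $V(B)$ to the rest of $G$.
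Take $k$-colourings of $G[V(B)]$ and of $G\sm V(B)$, and consider the $k$
cyclic shifts of the colours on $V(B)$. Each of these edges rules out
exactly one shift. So some shift gives a $k$-colouring of $G$.

Now consider Step~\ref{st:brooks}. If $k\geq 4$, then all blobs are
complete graphs by Lemma~\ref{l:term}. They have at most $k$ vertices, and
the thin edges form a matching. So $G$ has maximum degree at most $k$, and
Brooks' theorem applies.

If $k=3$, then every blob is a triangle or a sun by Lemma~\ref{l:three}.
The terminals of a sun are its tips, and no thin edge joins two of them.
Replace each sun by a triangle on its tips. The new graph consists of
disjoint triangles and a matching, so it has maximum degree at most three
and no $K_4$. It is $3$-colourable by Brooks' theorem. The colouring
extends to each sun by giving $a,b,c$ the colours of $a',b',c'$.

\medskip
\noindent{\bf Complexity:}

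Step~\ref{st:blob} is performed at most once for each vertex, so we need
only implement its test. For $k=3$ we use Lemma~\ref{l:three}.

For $k\geq 4$, the blob $B$ is $(\text{butterfly},k)$-good by
Lemma~\ref{l:diam}. Let $Z$ be given by Theorem~\ref{t:hit} for $B$, and
let $Z'$ consist of $Z$ and the terminals of $B$. By Lemma~\ref{l:term},
$|Z'|\leq c+3$. The graph $G[V(B)]$ is obtained from $B$ by adding edges
between terminals. So its stability number is at most $a$, and deleting
$Z'$ from it leaves no component with a triad. Hence Lemma~\ref{l:guess}
applies.
\end{proof}

\section{A dichotomy for antiprismatic forbidden graphs}\label{s:dicho}

\begin{proof}[Proof of Theorem~\ref{t:dicho}]
The polynomial cases follow from Theorem~\ref{t:main} and from the known
algorithms for $\{\text{claw},P_5\}$-free graphs~\cite{M14} and
$\{\text{claw},\text{bull}\}$-free graphs~\cite{M16,KMP}.

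Deciding $3$-colourability is NP-complete for
$\{\text{claw},K_4,\text{diamond}\}$-free graphs, and for
$\{\text{claw},C_r\}$-free graphs for each $r\geq 4$~\cite{KKTW}. So we may
assume that $H$ is chordal and contains neither $K_4$ nor a diamond. In
particular, $H$ has no cycle of length four, induced or not. It remains to
show that $H$ is an induced subgraph of one of the five graphs of the
statement.

\medskip
\noindent\textbf{Case I: $H$ has no triad.}

Chordal graphs are perfect, so $V(H)$ splits into two cliques $A$ and $B$,
each of size at most three. If there is no edge between them, then $H$ is
an induced subgraph of $2K_3$. Two disjoint edges between them would give a
cycle of length four. So we may assume that all edges between them are
incident with one vertex $a\in A$. If $a$ has one neighbour in $B$, then
$H$ is an induced subgraph of the dumbbell. Otherwise $|B|=2$, since
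$B\cup\{a\}$ contains no cycle of length four. Then $H$ is an induced
subgraph of the butterfly.

\medskip
\noindent\textbf{Case II: $H$ has a triad $\{a,b,c\}$.}

Every other vertex has exactly two neighbours in this triad. No two of them
have the same pair of neighbours, as this would give a cycle of length
four. Suppose that all three pairs occur: $x$, $y$ and $z$ are complete to
$\{a,b\}$, $\{b,c\}$ and $\{c,a\}$ respectively. The cycle $axbycz$ has a
chord, which we may assume is $xy$. The cycle $axycz$ also has a chord, say
$xz$, and then $xycz$ is a cycle of length four. So at most two pairs
occur, and $H$ is an induced subgraph of $P_5$ or of the bull.
\end{proof}

\section{Concluding remarks}\label{s:concl}

The size of the hitting set in Theorem~\ref{t:hit} comes from Ramsey's
theorem, so the exponents of our algorithms are very large. In~\cite{PRT}
five vertices are enough, apart from graphs of bounded size. It would be
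interesting to find a comparable bound here.

Our results do not address the three pairs involving $P_5$ that are listed
in the introduction. Nor do they address $\{\text{claw},H\}$-free graphs
when $H$ is not antiprismatic. By Theorem~\ref{t:dicho}, any polynomial
algorithm for a further class of $\{\text{claw},H\}$-free graphs must
colour all antiprismatic graphs, unless $\mathrm{P}=\mathrm{NP}$.

\end{document}
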